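# ON A SHORT PROOF OF THE UNIVERSAL ESTIMATES FOR BINARY RENEWAL PROCESSES

Claude

*Autonomous unpublished manuscript*

In a binary renewal process the zeros are separated by runs of 1's with independent, identically distributed lengths. Morvai and Weiss showed that, under a moment condition, an observer who does not know the law of these lengths can consistently estimate the conditional mean and distribution of the time to renewal, along stopping times of density 1. We derive this for both of their schemes from one maximal inequality, which is proved by applying Doob's inequality twice. Only a second moment is needed. The method also yields the exact moment condition for their first scheme.

*AMS subject classifications.* 60G25, 60K05, 60G42.

*Key words and phrases.* Renewal process, universal estimation, residual waiting time, maximal inequality.

## 1. Introduction.

Think of the zeros of a binary renewal process as the moments at which a component is replaced. The remaining life of the component in use depends on the past only through its age. If the lifetime distribution is unknown, one can look up earlier components that reached the same age and average the further time that they lasted. This is sensible only when there have been enough of them, so one estimates along a sequence of stopping times.

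Morvai and Weiss [7] estimate at time $t$ if the present age has been seen at least $t^{1-\gamma}$ times before. Their main result, Theorem 1 of [7], says that these times have density 1 and that the errors tend to zero almost surely, both for the mean and, in total variation, for the distribution. It assumes a moment of order greater than 3. Their Theorem 2 reaches moments of order greater than 2 with a different scheme. Later papers of theirs treat general ergodic binary processes [8], a scheme that is accurate both pointwise and on average [9], and rates of convergence [10].

The proof in [7] bounds the probability of a large error at each time and then uses the Borel–Cantelli lemma. For the mean, it extends the process to the past, conditions on the age, applies a moment inequality from Petrov's book and averages with Kac's formula. For the distribution, it treats an initial range of values by Hoeffding's inequality and a union bound, and controls the tail through the result for the mean. The second scheme requires a second such proof, in which the von Bahr–Esseen inequality also enters.

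We will dispense with all of these steps by means of two observations. First, the sample used at time $t$ is much larger than $\sqrt t$. It is therefore enough to write its total error as a difference of two partial sums over the runs, each of size $O(t^{1/2+\varepsilon})$. Second, the partial sums belonging to all the different ages come from a single random walk, by subtracting its conditional expectations along a single filtration. Doob's inequality then controls all ages at once. The resulting bound holds for every time window simultaneously, so it does not matter how a scheme selects its window.

Several ingredients have a history. Treating a window as a difference of partial sums is familiar from the theory of delayed sums; cf. [2, 6]. The conditional expectation of a lifetime given its censored value is a standard object in survival analysis; cf. [4, 11]. For the mean, our partial sums are those of the empirical mean residual life process [12, 5], and Hall and Wellner [5] observed that their Gaussian limit is a reverse martingale in the age. The use of $\sum_k\sqrt{p_k}$ to bound an error in total variation is also standard; cf. [1]. The short argument for the density of the stopping times is essentially the one in [7].

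## 2. Results.

Let $\{p_k\}_{k\ge0}$ be a probability distribution with finite mean $\mu$, and let $\{X_t\}_{t\ge0}$ be the corresponding binary renewal process. We use only that the first zero occurs at a finite time $\psi$, and that the numbers $R_1,R_2,\dots$ of 1's between successive zeros from then on are independent with distribution $\{p_k\}$. By the $j$th *run* we mean the $j$th zero together with the $R_j$ ones that follow it. Write $R$ for a variable with distribution $\{p_k\}$, and put $q_L=P(R\ge L)$. Throughout, $L$ ranges over the integers $L\ge0$ with $q_L>0$.

For $t\ge\psi$ the age and the residual waiting time are

$$\tau_t=\min\{s\ge0:X_{t-s}=0\},\qquad \sigma_t=\min\{s\ge0:X_{t+s+1}=0\}.$$

Given $X_0,\dots,X_t$ with $\tau_t=L$, the variable $\sigma_t$ equals $l$ with probability $p_{L+l}/q_L$, and its conditional mean is

$$\theta_t=E(R\mid R\ge L)-L.$$

Here is the first scheme of [7]. Fix $0<\gamma<1$, and let $\lambda_1<\lambda_2<\cdots$ be the times $t>\psi$ at which

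$$|\{\psi\le i<t:\tau_i=\tau_t\}|\ge t^{1-\gamma}.$$

For $t=\lambda_n$, let $J_n$ consist of the last $\lceil t^{1-\gamma}\rceil$ elements of this set. The estimators are

$$h_n=\frac1{|J_n|}\sum_{i\in J_n}\sigma_i,\qquad \hat p_{n,l}=\frac1{|J_n|}\sum_{i\in J_n}I_{\{\sigma_i=l\}}.$$

**THEOREM 1.** *If $\sum_k k^2p_k<\infty$ and $0<\gamma<1/2$, then with probability 1,*

$$\lim_{n\to\infty}\frac{\lambda_n}{n}=1,\tag{1}$$

$$\lim_{n\to\infty}|h_n-\theta_{\lambda_n}|=0\tag{2}$$

*and*

$$\lim_{n\to\infty}\sum_{l=0}^\infty\left|\hat p_{n,l}-\frac{p_{\tau_{\lambda_n}+l}}{q_{\tau_{\lambda_n}}}\right|=0.\tag{3}$$

This contains Theorem 1 of [7], which draws the same conclusions for the same estimators when $\sum_k k^{\alpha+1}p_k<\infty$ for some $\alpha>2$ and $0<\gamma<\min(1-2/\alpha,1/3)$.

For the second scheme of [7], take logarithms to base 2 and write $r=\lfloor\log t\rfloor$. Let $\lambda_1^*<\lambda_2^*<\cdots$ be the times $t>\psi$ such that $\tau_i=\tau_t$ for some $\psi<i<\log t$ and

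$$|\{\log t\le i<2^r:\tau_i=\tau_t\}|\ge2^{r(1-\gamma)}.$$

For $t=\lambda_n^*$, let $J_n^*$ consist of the first $\lceil2^{r(1-\gamma)}\rceil$ indices $i>r$ with $\tau_i=\tau_t$. Define $h_n^*$ and $\hat p^*_{n,l}$ by averaging over $J_n^*$ in place of $J_n$.

**THEOREM 2.** *If $\sum_k k^2p_k<\infty$ and $0<\gamma<1/2$, then (1)–(3) hold with probability 1 for $\lambda_n^*$, $h_n^*$ and $\hat p^*_{n,l}$.*

This contains Theorem 2 of [7], where a moment of order greater than 2 and $\gamma<1/3$ are assumed.

The last result is a supplement and is not used in proving the first two. It shows exactly what the first scheme requires.

**THEOREM 3.** *Let $0<\gamma<1/2$ and assume only that $\mu<\infty$. Then (1) and (3) hold almost surely. If*

$$\sum_{k=0}^\infty k^{1/(1-\gamma)}p_k<\infty,\tag{4}$$

*then (2) holds almost surely. Otherwise $\limsup_n|h_n-\theta_{\lambda_n}|=\infty$ almost surely.*

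Thus any moment of order greater than 1 suffices for the mean, provided $\gamma$ is small enough. Condition (4) is the classical one for delayed averages of a single independent sequence; cf. [2]. Theorem 4 of [7] shows that no scheme of density 1 estimates the mean consistently for all renewal processes, and it is asked there whether the same is true of the distribution. By Theorem 3 it is not, and the original estimator is already an example. (See [8] for another scheme that estimates the distribution with density 1.)

## 3. Proof of Theorem 1.

We use the strong law of large numbers and Doob's inequality ([3], Chapter VII). The latter states that $\|\sup_m|M_m|\|_2\le2\sup_m\|M_m\|_2$ for every martingale $\{M_m\}$.

The $j$th run contains exactly one time of age $L$ if $R_j\ge L$, and none otherwise. By the strong law, the first $m$ runs occupy $m(1+\mu)+o(m)$ times, of which $mq_L+o(m)$ have age $L$. So the times of age $L$ have density $q_L/(1+\mu)>0$. Since $t^{1-\gamma}=o(t)$, all but finitely many of them are among the $\lambda_n$. These densities sum to 1 over $L$, so $\{\lambda_n\}$ has density 1, which is (1).

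Fix $\rho$ with $1/2<\rho<1-\gamma$. For a function $f$ with $E|f(R)|<\infty$ put

$$D_{m,L}(f)=\sum_{j=1}^m I_{\{R_j\ge L\}}\bigl(f(R_j)-E(f(R)\mid R\ge L)\bigr),\qquad W(f)=\sup_{m\ge1,\,L}\frac{|D_{m,L}(f)|}{m^\rho}.$$

We claim that, when $f(R)$ is square integrable,

$$\|W(f)\|_2\le C\|f(R)\|_2,\tag{5}$$

where $C$ depends only on $\rho$.

To see this, let $S_m=\sum_{j\le m}(f(R_j)-Ef(R))$ and $V=\sup_{m\ge1}m^{-\rho}|S_m|$. Doob's inequality on dyadic blocks gives

$$\|V\|_2\le\sum_{i=0}^\infty2^{-i\rho}\Bigl\|\max_{m\le2^{i+1}}|S_m|\Bigr\|_2\le2\|f(R)\|_2\sum_{i=0}^\infty2^{-i\rho}2^{(i+1)/2},$$

and the last series converges because $\rho>1/2$.

Now let $\mathcal F_L$ be the $\sigma$-field generated by all the variables $\min(R_j,L)$, $j\ge1$. These $\sigma$-fields increase with $L$. By independence, $E(f(R_j)\mid\mathcal F_L)$ equals $f(R_j)$ on $\{R_j<L\}$, and equals $E(f(R)\mid R\ge L)$ on $\{R_j\ge L\}$. Hence

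$$D_{m,L}(f)=S_m-E(S_m\mid\mathcal F_L).\tag{6}$$

It follows that $W(f)\le V+\sup_LE(V\mid\mathcal F_L)$. Doob's inequality for the martingale $E(V\mid\mathcal F_L)$ gives $\|W(f)\|_2\le3\|V\|_2$, which proves (5).

Next consider any nonempty set of the form $J=\{u\le i<v:\tau_i=L\}$, with integers $\psi\le u<v$. Its elements correspond one to one to the runs with $R_j\ge L$ in some range $a<j\le b$, where $0\le a<b\le v$. If $i\in J$ lies in the $j$th run, then $L+\sigma_i=R_j$. Therefore, for all such $J$ simultaneously,

$$\left|\frac1{|J|}\sum_{i\in J}f(L+\sigma_i)-E(f(R)\mid R\ge L)\right|=\frac{|D_{b,L}(f)-D_{a,L}(f)|}{|J|}\le\frac{2v^\rho}{|J|}\,W(f).\tag{7}$$

Take $J=J_n$, $v=t=\lambda_n$ and $L=\tau_t$, so that $v^\rho/|J|\le t^{\rho+\gamma-1}\to0$. We apply (7) to the identity function $\mathrm{id}$ and to the indicators $e_k$ of the points $k$. This gives

$$|h_n-\theta_t|\le2t^{\rho+\gamma-1}W(\mathrm{id}),\qquad \sum_{l=0}^\infty\left|\hat p_{n,l}-\frac{p_{L+l}}{q_L}\right|\le2t^{\rho+\gamma-1}\sum_{k=0}^\infty W(e_k).\tag{8}$$

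By (5), $W(\mathrm{id})$ is almost surely finite. So is $\sum_kW(e_k)$, since by (5) and the Cauchy–Schwarz inequality

$$E\sum_kW(e_k)\le C\sum_k\sqrt{p_k}\le C\Bigl(\sum_k(k+1)^2p_k\Bigr)^{1/2}\Bigl(\sum_k(k+1)^{-2}\Bigr)^{1/2}<\infty.$$

Thus (8) yields (2) and (3), and Theorem 1 is proved.

## 4. Proof of Theorem 2.

Fix $L$. For large $t$ the age $L$ occurs at some $\psi<i<\log t$, and the number of its occurrences in $[\log t,2^r)$ is asymptotic to $2^rq_L/(1+\mu)$. So all but finitely many times of age $L$ are among the $\lambda_n^*$, and (1) follows as before.

Let $t=\lambda_n^*$. The interval $(r,t]$ contains at least as many times of age $\tau_t$ as $[\log t,2^r)$ does, because it can lose only the index $r$ and it gains the index $t$. Hence (7) applies to $J_n^*$ with $v\le t+1$ and $|J_n^*|\ge(t/2)^{1-\gamma}$. The bounds (8) therefore hold for $h_n^*$ and $\hat p^*_{n,l}$ with 8 in place of the factor 2. This proves Theorem 2.

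## 5. Proof of Theorem 3.

The proofs of (1) and (5)–(7) did not use the second moment of $R$.

For (3), choose $\rho>1/2$ and $\delta>0$ with $\rho+\delta<1-\gamma$. Let $t=\lambda_n$ and $L=\tau_t$. The runs that meet $J_n$ end before time $t$, so $\hat p_{n,l}=0$ unless $L+l<t$. The $\ell^1$ distance between two probability distributions is twice the sum of the positive parts of their differences. By (7), the sum in (3) is therefore at most

$$4t^{\rho+\gamma-1}\sum_{k<t}W(e_k)\le4t^{\rho+\delta+\gamma-1}\sum_{k=0}^\infty(k+1)^{-\delta}W(e_k).$$

By (5) and the Cauchy–Schwarz inequality, the last series has expectation at most $C(1+\mu)^{1/2}\bigl(\sum_k(k+1)^{-1-2\delta}\bigr)^{1/2}<\infty$. This gives (3).

From now on let $\rho=1-\gamma$ and $f=\mathrm{id}$. Suppose that (4) holds. We use the truncation from the usual proof of the Marcinkiewicz–Zygmund strong law. Since $1/2<\rho<1$, summing first over $j$ shows that

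$$\sum_{j\ge1}j^{-2\rho}E\bigl(R^2I_{\{R\le j^\rho\}}\bigr)+\sum_{j\ge1}j^{-\rho}E\bigl(RI_{\{R>j^\rho\}}\bigr)\le C'ER^{1/\rho}<\infty.$$

Split each $R_j$ according to whether $R_j\le j^\rho$, and center both parts. Then $M_m=\sum_{j\le m}j^{-\rho}(R_j-\mu)$ is an $L^2$-bounded martingale plus the partial sums of a series whose terms have summable $L^1$ norms. So $M_m$ converges almost surely and $E\sup_m|M_m|<\infty$. Summation by parts gives

$$S_m=\sum_{j=1}^m\bigl(j^\rho-(j-1)^\rho\bigr)(M_m-M_{j-1}).$$

Consequently $V_N=\sup_{m\ge N}m^{-\rho}|S_m|$ is bounded by $2\sup_m|M_m|$ and tends to zero almost surely. By dominated convergence, $EV_N\to0$.

By (6), for every $N$,

$$\limsup_{m\to\infty}m^{-\rho}\sup_L|D_{m,L}(f)|\le V_N+\sup_LE(V_N\mid\mathcal F_L).$$

The weak form of Doob's inequality gives $P(\sup_LE(V_N\mid\mathcal F_L)>\varepsilon)\le EV_N/\varepsilon$. So the right side tends to zero in probability as $N\to\infty$, and the left side vanishes almost surely. The equality in (7) now gives, with $t=\lambda_n$,

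$$|h_n-\theta_t|\le2t^{-\rho}\max_{m\le t}\sup_L|D_{m,L}(f)|\to0.$$

Finally, suppose that (4) fails. Then $\sum_jP(R_j>cj^\rho)=\infty$ for every $c>0$, so $\limsup_jR_j/j^\rho=\infty$ almost surely by the second Borel–Cantelli lemma. Let $t_j$ be the position of the zero that follows the $j$th run, so that $t_j/j\to1+\mu$. This time has age 0, so for large $j$ it equals some $\lambda_n$. The set $J_n$ then contains the zero that begins the $j$th run. Hence $h_n\ge R_j/\lceil t_j^\rho\rceil$, whereas $\theta_{t_j}=\mu$. The errors are therefore unbounded, and Theorem 3 is proved.
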